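\documentclass[11pt]{llncs}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UG}{\mathcal{U}^\Gamma}
\newcommand{\op}{\overline{p}}
\newcommand{\hp}{\hat{p}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rd}{\mathrm{rd}}

\title{Faster approximation schemes and matching lower bounds for makespan minimization with budgeted uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization on identical machines when an adversary, after seeing the schedule, may prolong up to $\Gamma$ jobs. Bougeret, Jansen, Poss and Rohwedder gave an EPTAS whose running time is exponential in $\epsilon^{-2}\log^6(1/\epsilon)$. We reduce this exponent to
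$O(\min\{\epsilon^{-2},\,(\epsilon^{-1}+\Gamma^{-1}\epsilon^{-2})\log^2(1/\epsilon)\})$.
For $\Gamma\ge 1/\epsilon$ it is nearly linear in $1/\epsilon$, as it is without uncertainty. We also prove that, under the weak Exponential Time Hypothesis, the exponent cannot be reduced to $O(\epsilon^{-2+\gamma})$ for any $\gamma>0$ and any fixed $\Gamma\ge1$. Under this hypothesis the optimal exponent is therefore $\epsilon^{-2+o(1)}$ for constant budgets and $\epsilon^{-1+o(1)}$ for budgets of at least $1/\epsilon$.
\end{abstract}

\section{Introduction}

A schedule often has to be fixed before the processing times are known exactly. Robust optimization accounts for this by evaluating the schedule on the worst member of a set of scenarios. In the budgeted model of Bertsimas and Sim~\cite{BS03}, every job has a nominal time and a possible deviation, and a scenario lets at most $\Gamma$ jobs deviate. We ask how much time is needed in this model, as a function of $\epsilon$ and $\Gamma$, to approximate the optimal makespan on identical machines within $1+\epsilon$.

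Formally, job $j$ has a \emph{nominal time} $\op_j\ge0$ and a \emph{deviation} $\hp_j\ge 0$. We call $\tp_j=\op_j+\hp_j$ its \emph{peak time}. The worst-case load of a machine that receives a set $X$ of jobs is
\[
C_\Gamma(X)=\max_{Y\subseteq X,\ |Y|\le\Gamma}\Big(\sum_{j\in Y}\tp_j+\sum_{j\in X\setminus Y}\op_j\Big).
\]

\begin{problem}{\sc Robust Scheduling on Identical Machines ($P|\UG|C_{\max}$)}
\begin{itemize}
\item Input: $n$ jobs with rational nominal times and deviations, a number $m$ of machines, and an integer $\Gamma\ge1$
\item Output: a partition $\sigma=(\sigma_1,\dots,\sigma_m)$ of the jobs
\item Objective function: minimize the makespan $\max_i C_\Gamma(\sigma_i)$
\end{itemize}
\end{problem}

We use two properties of the load. First, it is monotone and positively homogeneous in the nominal and peak times. Second, write $y^+=\max\{y,0\}$ and $p_j(t)=\op_j+(\hp_j-t)^+=\max\{\op_j,\tp_j-t\}$. Then, as in~\cite{BS03},
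\begin{equation}\label{eq:dual}
C_\Gamma(X)=\min_{t\ge0}\Big(\Gamma t+\sum_{j\in X}p_j(t)\Big).
\end{equation}
Indeed, each deviation is at most $t+(\hp_j-t)^+$, and equality holds in~\eqref{eq:dual} when $t$ is the $\Gamma$-th largest deviation in $X$, or $0$ if $|X|<\Gamma$.

Bougeret, Pessoa and Poss~\cite{BPP19} gave a PTAS for constant $\Gamma$. The closest work to ours is that of Bougeret, Jansen, Poss and Rohwedder~\cite{BJPR19}, whose main result is an EPTAS for arbitrary $\Gamma$. They treat the possible values of $t$ as machine types and call the EPTAS of Jansen and Maack~\cite{JM19} for few types. Their bound evaluates to $2^{O(\epsilon^{-2}\log^6(1/\epsilon))}|I|^{O(1)}$, where $|I|$ is the encoding length. The later algorithm of Berndt et al.~\cite{BBJMS23} for few types lowers the power of the logarithm, but leaves the exponent above $\epsilon^{-2}$. The classical problem $P||C_{\max}$, in contrast, has schemes with a nearly linear exponent~\cite{JKV20,JR23,BDJR22}, most recently $O(\epsilon^{-1}\log(1/\epsilon))$~\cite{Jansen26}. Chen, Jansen and Zhang~\cite{CJZ18} ruled out the exponent $O(\epsilon^{-1+\gamma})$ for every $\gamma>0$ under the Exponential Time Hypothesis (ETH). Recent preprints claim to refute ETH (see the discussion in~\cite{CHLMZ26}), so we rely only on \emph{Weak ETH}. It states that for no $\gamma>0$ can 3-SAT formulas with $N$ variables and clauses in total be decided in time $2^{O(N^{1-\gamma})}$. The bound of~\cite{CJZ18} still holds under this hypothesis~\cite{Jansen26}.

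We show that $P|\UG|C_{\max}$ has a deterministic $(1+\epsilon)$-approximation with running time $2^{O(E)}+|I|^{O(1)}$, where
\[
E=\min\Big\{\ \frac1\epsilon\log\frac1\epsilon\,\log\frac m\epsilon,\qquad \frac1{\epsilon^2},\qquad \Big(\frac1\epsilon+\frac1{\Gamma\epsilon^2}\Big)\log^2\frac1\epsilon\ \Big\}.
\]
In Section~\ref{sec:lower} we first prove that for every fixed $\Gamma$ the quadratic exponent is necessary under Weak ETH. The robust problem is thus quadratically harder than the classical one, already when a single job may deviate. Section~\ref{sec:ptas} gives the first bound on $E$, which serves as a subroutine for the second bound in Section~\ref{sec:eptas}. Section~\ref{sec:large} gives the third bound. For $\Gamma\ge1/\epsilon$ it is nearly linear, and hence nearly optimal by the classical lower bound. We do not settle the intermediate budgets. For $\Gamma=\lceil\epsilon^{-\alpha}\rceil$ with $0<\alpha<1$, our results place the optimal power of $1/\epsilon$ in the exponent between $\max\{1,2-2\alpha\}$ and $2-\alpha$.

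\section{A nearly quadratic lower bound on the exponent}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Given a 3-SAT formula with $N$ variables and clauses in total and an integer $\Gamma\ge1$, one can construct in time $\Gamma^{O(1)}2^{O(\sqrt N)}$ an instance of $P|\UG|C_{\max}$ with budget $\Gamma$ and integer times, and an integer $T=O(\Gamma\sqrt N\log N)$, such that $\OPT\le T$ if and only if the formula is satisfiable.
\end{theorem}

The job multiplicities will be numbers with $O(\sqrt N)$ bits, and we use them as stacks. Integer programs with path-like matrices and large right-hand sides are known to be NP-hard~\cite{BLPPR25}. We need a two-dimensional arrangement with smaller numbers.

A \emph{grid system} of side $W$ and range $M$ is a system of linear equations with coefficients in $\{-2,\dots,2\}$ and integer right-hand sides, over variables in $\{0,\dots,M\}$. Each equation has $O(1)$ variables and is placed in a cell of $\{1,\dots,W\}^2$. Each cell holds $O(1)$ equations. Each variable occurs in at least one equation, and all its equations lie in one $2\times2$ block of cells.

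\begin{lemma}\label{lem:grid}
One can construct in polynomial time a grid system with $W=O(\sqrt N\log N)$ and $M=2^{O(\sqrt N)}$ that is solvable if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Replacing each variable by a cycle of implications between copies, we may assume that each variable occurs at most three times and that each clause has at most three literals. Choose $R=O(\sqrt N)$ such that the variables can be split into $R$ groups of size at most $R/3$, and likewise the clauses. Each occurrence of a variable in a clause is an edge between their groups. This bipartite multigraph has maximum degree at most $R$, so by K\"onig's theorem we can properly color its edges with $R$ colors.

Put two bits $y_{ic},y'_{ic}$ in each cell $(i,c)\in\{1,\dots,R\}^2$. For an edge of color $c$ between variable group $i$ and clause group $i'$, both $y_{ic}$ and $y'_{i'c}$ represent the value of the variable at this occurrence. The formula is satisfiable if and only if the bits can pass the following tests.
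\begin{itemize}
\item In row $i$: for each variable of group $i$, its bits $y_{ic}$ are equal, and for each clause of group $i$, its bits $y'_{ic}$ satisfy it.
\item In column $c$: $y_{ic}=y'_{i'c}$ for each edge $(i,i')$ of color $c$.
\end{itemize}
Within one line (row or column), the tests involve disjoint sets of at most three bits.

Each line runs a program with three stacks. For $s\le R$, step $s$ pushes onto the first stack those bits of the $s$-th cell that the line has to test. The program then radix sorts the bits by the index of their test. For each binary digit of the index, starting with the least significant, it moves every bit to the second or third stack according to this digit, and then moves these two stacks back, one after the other. Afterwards the bits of each test are adjacent, and the program pops and tests them. It takes $O(R\log R)$ steps with $O(1)$ stack operations each. The sequence of operations does not depend on the values of the bits.

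A stack holds at most $2R$ bits, so we represent it by an integer at most $M=4^R$. We use a new variable for each stack after each operation, with initial value $0$. Pushing a bit $y$ is the equation $z'=2z+y$, popping is $z=2z'+y$, and an untouched stack satisfies $z'=z$. A variable is forced to be a bit by $y+y''=1$ with a new variable $y''$. The tests are equalities of bits, or state that a sum of literals equals $1$ plus a slack variable. Extend the lines to length $W=O(R\log R)$, and place the equations of step $s$ in the $s$-th cell of the line. Every variable then occurs in one cell or in two adjacent cells.
\qed\end{proof}

In a \emph{graded packing} instance, items have sizes, bins have capacities, and both have grades. Every item must be put into a bin of at least its own grade, and every bin must be filled exactly.

\begin{lemma}\label{lem:packing}
A grid system reduces, in time polynomial in $M$ and $W$, to a graded packing instance with $O(MW^2)$ items and bins. All sizes, capacities and grades are nonnegative integers of order $O(W)$, and the total size equals the total capacity.
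\end{lemma}
\begin{proof}
Write the system as $A^+x-A^-x=b$, where $A^+$ and $A^-$ are the positive and negative parts of its matrix. With new variables $x'$, it is equivalent to
\[
A^+x+A^-x'=b+MA^-\mathbf 1,\qquad A^-x+A^+x'=MA^+\mathbf 1-b,\qquad x+x'=M\mathbf 1 .
\]
We denote this system by $Gy=h$. It is again a grid system if the two copies of an equation stay in its cell and $x_v+x'_v=M$ is placed in a cell where $x_v$ occurs. Give weight $\omega_e=1$ to the equations of the first two kinds. Give $x_v+x'_v=M$ the weight $-d_v$, where $d_v\ge1$ is the sum of the $v$-th column of $A^++A^-$. Then $\omega^\top h=0$, and for every column $G_v$ of $G$ and every integer vector $u$ with $0\le u\le G_v$,
\begin{equation}\label{eq:allornone}
\omega^\top u=0\quad\Longleftrightarrow\quad u=0\ \text{ or }\ u=G_v .
\end{equation}
We may assume $0\le h_e\le M\sum_vG_{ev}$ for all $e$, since otherwise there is no solution.

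Let equation $e$ lie in cell $(a_e,g_e)$. We call $a_e$ its address and $g_e$ its grade. Its color $\chi_e\in\{1,\dots,c\}$, with $c=O(1)$, encodes its index among the equations of its cell and the parities of $a_e$ and $g_e$. Let $\nu=O(1)$ bound the column sums of $G$, and hence all $|\omega_e|$. Put
\[
\Lambda=10\nu^2,\qquad Z=\Lambda^{c+2}W,\qquad s_e=Z+\Lambda^{c+1}a_e+\Lambda^{\chi_e}.
\]
For equation $e$ we create $M\sum_vG_{ev}$ items of grade $g_e$. Of these, $h_e$ are \emph{marked} and have size $s_e+\omega_e$. The others have size $s_e$. For a variable $v$ whose equations lie in $\{a_v,a_v+1\}\times\{g_v-1,g_v\}$, we create $M$ bins of grade $g_v$ and capacity $\sum_eG_{ev}s_e$. The \emph{intended content} of such a bin consists of $G_{ev}$ items of each equation $e$. The intended contents together use all items. As $\omega^\top h=0$, the total size equals the total capacity.

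Given a solution $y$, give every bin its intended content, using only marked items in $y_v$ bins of $v$ and only unmarked items in the others. By~\eqref{eq:allornone} this is a packing.

Conversely, consider any packing. All sizes lie in $(Z,Z+2Z/\Lambda]$, so each bin holds the intended number of items. Comparing the digits in base $\Lambda$ shows that in each bin the marked items have total weight zero, each color appears the intended number of times, and the addresses have the intended sum.

We now use a convexity argument in the spirit of Behrend~\cite{Behrend46}. Sum $(a_e-a_v)(a_e-a_v-1)$ over all items, where $e$ is the equation of the item and $v$ is the variable of its bin. The result depends only on the sum of $a_e^2$ over all items and on the cardinality and address sum of each bin. It therefore equals its value for the intended contents, which is $0$. Every term is nonnegative, so $a_e\in\{a_v,a_v+1\}$ for every item.

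In each bin, pair the actual items with intended items of the same color. Paired items have the same address, by parity. The actual item has grade at most $g_v$, while its partner has grade $g_v-1$ or $g_v$, of the same parity. So the actual grade is at most the intended grade. The two grades have the same total over all bins, and hence agree for every pair. Thus paired items belong to the same equation, and every bin has its intended content. By~\eqref{eq:allornone}, its items are all marked or all unmarked. Counting the bins of $v$ with marked items gives a solution of $Gy=h$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Take the packing instance given by Lemmas~\ref{lem:grid} and~\ref{lem:packing}. Let $H=O(W)$ be an integer that exceeds every item grade and, for every bin, the sum of its capacity and grade. Put $T=(2\Gamma+1)H$. Each item becomes a job whose nominal time is its size and whose deviation is its grade. For each bin, with capacity $c$ and grade $g$, we create a machine, a \emph{leader} job with nominal time $(\Gamma+2)H-c-g$ and deviation $g$, and $\Gamma-1$ \emph{padding} jobs with nominal time $0$ and deviation $H$.

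A leader has nominal time greater than $(\Gamma+1)H$. Two leaders therefore exceed $T$, and so does a leader with $\Gamma$ padding jobs. In a schedule of makespan at most $T$, every machine thus has one leader and $\Gamma-1$ padding jobs. If such a machine has the leader of bin $(c,g)$ and items of total size $s$ and maximum grade $g'$ (zero if there are none), its load is
\[
T+(s-c)+(g'-g)^+ .
\]
The terms $s-c$ sum to zero over the machines. Hence all loads are at most $T$ if and only if $s=c$ and $g'\le g$ on every machine, that is, if and only if the items form a graded packing.
\qed\end{proof}

\begin{corollary}\label{cor:lower}
Assume Weak ETH, and let $0<\gamma<1$. Let $\Gamma$ be a fixed positive integer, or let $\Gamma=\lceil\epsilon^{-\alpha}\rceil$ for a fixed rational $0<\alpha<1$. Put $q=1/(\Gamma\epsilon)$. There is no $(1+\epsilon)$-approximation scheme for the instances with budget $\Gamma$ that runs in time $2^{O(q^{2-\gamma})}|I|^{O(q^{1-\gamma})}$.
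\end{corollary}
\begin{proof}
Choose $\epsilon$ such that $q=\Theta(\sqrt N\log N)$, with a constant large enough that $T<\Gamma q=1/\epsilon$ in Theorem~\ref{thm:lower}. In both cases $\Gamma$ is polynomial in $N$, so $\log|I|=O(\sqrt N)$. All loads are integers, so the scheme decides whether $\OPT\le T$. This decides the formula in time $2^{O(N^{1-\gamma/3})}$.
\qed\end{proof}

\section{A PTAS with a nearly linear exponent}\label{sec:ptas}

We may assume $m\le n$. It suffices to reach the ratio $1+O(\epsilon)$, so we also assume that $w=1/\epsilon$ is a power of two larger than a suitable constant. Put $\tau=\epsilon/\Gamma$. The first three steps below are common to all our algorithms.

\paragraph{1. Thresholds.}
The optimum lies between $\max_j\tp_j$ and $n\max_j\tp_j$. We try a geometric sequence of targets with ratio $1+\epsilon$ in this range, and return the best schedule found. After scaling, it suffices to find a schedule of makespan $1+O(\epsilon)$ under the assumption $\OPT\le1$.

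As in~\cite{BJPR19}, each machine receives a threshold. For us this is an integer $k\in\{0,\dots,w\}$, which stands for $t=k\tau$. A job has \emph{size} $p_j(k\tau)$ on such a machine. The \emph{length} of the machine is $k\epsilon$ plus the total size of its jobs. By~\eqref{eq:dual}, the length is an upper bound on the load. If the load is at most $1$, the minimizer in~\eqref{eq:dual} is at most $1/\Gamma$, and rounding it up gives a threshold with length at most $1+\epsilon$.

\paragraph{2. Rounding the jobs.}
If $\hp_j>1/\Gamma$, we move the excess to the nominal time. This changes no size and decreases no load. We then round each deviation down to a multiple $g_j\tau$, where $g_j\in\{0,\dots,w\}$ is the \emph{grade} of the job. Finally we add $\epsilon/n$ to each nominal time. Call the result $I^1$. From now on, $\op_j$, $\tp_j$ and $p_j(\cdot)$ refer to $I^1$.

\begin{observation}\label{obs:I1}
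$I^1$ has a schedule with thresholds in which all lengths are at most $1+2\epsilon$. The makespan of any schedule in the original instance exceeds its makespan in $I^1$ by at most $\epsilon$.
\end{observation}

We use the grid of~\cite{BDJR22},
\[
\A=\{2^{-e}(1+i\epsilon): 0\le e\le2\log w,\ 0\le i<w\},
\]
where $e$ and $i$ are integers and logarithms are binary. It has $O(w\log w)$ elements, all multiples of $\epsilon^3$. For $y\in[\epsilon^2,2)$, let $\rd(y)$ be the largest element of $\A$ not exceeding $y$. Then $y\le(1+\epsilon)\rd(y)$ and $y-\rd(y)<\epsilon$.

A \emph{regular type} is a pair $f=(a,g)\in\A\times\{0,\dots,w\}$ with $a+g\tau<2$. It has nominal time $a$, peak time $b=\rd(a+g\tau)\ge a$, and size $\max\{a,b-k\tau\}$ at threshold $k$. For each $k$ there is also a \emph{reservation type} $\rho_k$, which has size $\epsilon$ at threshold $k$ and is not allowed at other thresholds. There are $F=O(w^2\log w)$ types. Put $\kappa=1+7\epsilon$.

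\begin{problem}{\sc Rounded Scheduling}\label{pb:rounded}
\begin{itemize}
\item Input: a number $m$ of machines and a number $n_f$ of jobs of each type $f$
\item Output: if the instance is \emph{feasible}, meaning that some schedule with thresholds has all lengths at most $\kappa$, a schedule with thresholds that has all lengths at most $\kappa+3\epsilon$
\end{itemize}
\end{problem}

All sizes are at least $\epsilon^2$, so a machine of length at most $\kappa$ holds at most $U=2w^2$ jobs. We reject instances with more than $Um$ jobs. To bound running times we use
\begin{equation}\label{eq:logpow}
(\ln y)^s\le s!\,y\qquad\text{for real } y\ge1\text{ and integer } s\ge0 .
\end{equation}

\paragraph{3. Removing the small jobs.}

\begin{lemma}\label{lem:reduce}
A schedule of makespan $1+O(\epsilon)$ can be found with $2^{O(w\log w)}n$ calls to Problem~\ref{pb:rounded} on $m$ machines, and time polynomial in $|I|$ and $w$ for each call.
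\end{lemma}
\begin{proof}
Call a job \emph{small} if $\op_j<\epsilon^2$. List the small jobs of each grade by nondecreasing nominal time. The \emph{volume} of a prefix of such a list is its total nominal time. A prefix is \emph{canonical} if it is empty, or if it is the longest prefix with its value of $\lfloor\log_{1+\epsilon}(\text{volume})\rfloor$. Nonzero volumes lie in $[\epsilon/n,n]$, so each list has $O(w\log(nw))$ canonical prefixes.

We guess one canonical prefix for each grade and call the jobs in these prefixes \emph{fluid}. Every other job $j$ receives the type $(\rd(\max\{\op_j,\epsilon^2\}),g_j)$. For each $k$ we guess a number $n_{\rho_k}\le2wm$ that is zero or of the form $\lceil(1+\epsilon)^i\rceil$. By~\eqref{eq:logpow} there are $2^{O(w\log w)}n$ guesses. For each guess we solve the resulting instance of Problem~\ref{pb:rounded}. We also solve the linear program that assigns each fluid job $j$ fractionally to thresholds $k\ge g_j-\Gamma$, with total size at most $(1+\epsilon)\epsilon n_{\rho_k}$ at threshold $k$.

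Suppose that both succeed. Spread the fluid jobs of threshold $k$ over the machines in proportion to their numbers of reservations $\rho_k$, and delete the reservations. Each fluid job has size at most $2\epsilon$ wherever it is placed. By the rounding theorem of Lenstra, Shmoys and Tardos~\cite{LST90}, a fractional assignment can be made integral in polynomial time so that each machine gains at most the largest size fractionally assigned to it. All lengths are then $1+O(\epsilon)$. By~\eqref{eq:dual}, so are the loads, when each non-fluid job has the nominal and peak time of its type. Its times in $I^1$ are larger by a factor of at most $(1+\epsilon)^2$. Homogeneity and Observation~\ref{obs:I1} give makespan $1+O(\epsilon)$.

It remains to show that some guess succeeds. Start with the schedule of Observation~\ref{obs:I1}. Declare a small job $j$ on a machine with threshold $k$ to be fluid if $g_j-k\le\Gamma$. Any other small job has size greater than $\epsilon$, so a machine holds at most $2w$ of them. We count these with nominal time $\epsilon^2$, which leaves all lengths at most $1+4\epsilon$. With this convention, no length increases if a fluid job exchanges its place and status with an earlier non-fluid job of the same list. So we may assume that the fluid jobs form a prefix of each list.

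Extend each nonempty prefix, of volume $S$, to a canonical prefix of volume at most $(1+\epsilon)S$. Move each added job $j'$ fractionally, placing a share $\op_j/S$ of it next to each job $j$ of the old prefix. The two jobs have the same grade and $\op_{j'}\ge\op_j$, so $p_{j'}(t)\le(\op_{j'}/\op_j)p_j(t)$ for all $t$. The total size added next to $j$ is therefore at most $\epsilon$ times the size of $j$. All lengths are now at most $1+6\epsilon$.

On a machine with threshold $k$ and total fluid size $u$, replace the fluid jobs by $\lceil u/\epsilon\rceil$ reservations $\rho_k$. Replace the other jobs by their types, which increases no size as counted above. All lengths are at most $\kappa$. Finally, delete reservations until each $n_{\rho_k}$ has the guessed form, losing a factor of at most $1+\epsilon$ in their number. For this guess, the rounded instance and the linear program are both feasible.
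\qed\end{proof}

\paragraph{4. Sweeping through the thresholds.}
For a regular type $f$ with nominal time $a$ and peak time $b$, let $k_f\le w$ be the least $k\ge 0$ with $b-k\tau\le a$. At thresholds $k\ge k_f$ its size is $a$, and at thresholds $k<k_f$ its size is $b-k\tau$. Thus only one of the two parameters matters on either side of $k_f$. We give the type the \emph{low label} $a$ and the \emph{high label} $b$, and keep the two kinds of labels distinct. The type $f=\rho_k$ has $k_f=k$, a low label of its own, and no high label.

A \emph{pattern} consists of a threshold $k$ and at most $U$ \emph{slots}, each carrying a label. A slot has size $a$, $b-k\tau$ or $\epsilon$ according to its label, and the only reservation label allowed is that of $\rho_k$. We require that $k\epsilon$ plus the slot sizes is at most $\kappa$. A job of type $f$ \emph{fits} a slot if $k\ge k_f$ and the slot carries its low label, or if $k<k_f$ and the slot carries its high label. In either case the job has the size of the slot.

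A \emph{sweep} keeps a counter for each label, initially zero. It is called the \emph{stock} for a low label and the \emph{backlog} for a high label. For $k=0,\dots,w$ the sweep does the following.
\begin{enumerate}
\item It \emph{releases} each type $f$ with $k_f=k$. Each of the $n_f$ jobs either adds one to the stock of its low label or subtracts one from the backlog of its high label.
\item It \emph{opens} machines with patterns of threshold $k$. Each low slot subtracts one from its stock, and each high slot adds one to its backlog.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
In time $(2mw)^{O(w\log w)}$ one can decide whether an instance of Problem~\ref{pb:rounded} is feasible, and if so find a schedule with all lengths at most $\kappa$.
\end{lemma}
\begin{proof}
Call a sweep \emph{exact} if it opens $m$ machines and its counters stay nonnegative and end at zero. An exact sweep matches each low slot to a job released earlier and each high slot to a job released later. These jobs fit their slots, so we get the required schedule. Conversely, such a schedule gives an exact sweep, by replacing each job with the slot that it fits on its machine.

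We search for an exact sweep by dynamic programming, opening one machine at a time. A state consists of the position in the sweep, the number of opened machines, and $O(w\log w)$ counters, each at most $Um$. There are $w^{O(w\log w)}$ patterns.
\qed\end{proof}

Lemmas~\ref{lem:reduce} and~\ref{lem:sweep} give our first bound. Here and below, $xy\le x^2+y^2$ turns a product into a sum.

\begin{theorem}\label{thm:ptas}
$P|\UG|C_{\max}$ has a $(1+\epsilon)$-approximation running in time
$(m/\epsilon)^{O(\epsilon^{-1}\log(1/\epsilon))}+|I|^{O(1)}$.
\end{theorem}

\section{An EPTAS for every budget}\label{sec:eptas}

We now solve Problem~\ref{pb:rounded} in time $2^{O(w^2)}m^{O(1)}$. We write the multiplicities of a solution in a large base. A dynamic program in the style of Jansen and Rohwedder~\cite{JR23} handles the carries, and Lemma~\ref{lem:sweep} handles each digit. The carries record only the numbers of jobs in coarse classes, and the resulting errors are repaired at the end. Slots for coarse classes appear in~\cite{BRVW21}, and a different way to drop and repair constraints appears in~\cite{Jansen26}. The first two steps below are also used in Section~\ref{sec:large}.

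\paragraph{1. Sparse solutions.}
A \emph{configuration} $C$ is a threshold together with a multiset of types, of length at most $\kappa$. We also write $C$ for its vector of type counts. A \emph{solution} is a multiset $x$ of $m$ configurations that contains exactly $n_f$ jobs of each type $f$. We write $x_C$ for the multiplicity of $C$.

\begin{observation}[Eisenbrand and Shmonin~\cite{ES06}]\label{obs:ES}
Associate with each configuration a vector whose first entry is $1$. If two different subsets of the support of a multiset have the same sum of vectors, then some multiset with strictly smaller support (by inclusion) has the same total vector.
\end{observation}

To see this, make the two subsets disjoint and transfer multiplicity from one to the other until some entry vanishes. The next lemma adapts the sparsification argument of Jansen, Klein and Verschae~\cite{JKV20}.

\begin{lemma}\label{lem:sparse}
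A feasible instance has a solution $x$ with at most $w^3$ distinct configurations, in which every configuration with $x_C\ge2$ contains $O(\log w)$ distinct types.
\end{lemma}
\begin{proof}
Choose $x$ to maximize $\sum_Cx_C\|C\|_2^2$ and, subject to this, to have minimum support. Any $w^3$ of the vectors $(1,C,\|C\|_2^2)$ have at most $(w^3U^2+1)^{F+2}<2^{w^3}$ subset sums. Observation~\ref{obs:ES} then bounds the support.

Suppose that $x_C\ge2$, and that $C$ has threshold $k$ and $s$ distinct types. The total size of a subset of these types has the form $i\epsilon^3-i'k\tau$, with integers $0\le i\le2Uw^3$ and $0\le i'\le U$. If $2^s$ exceeds the number $w^{O(1)}$ of such values, two different disjoint subsets $Y,Y'$ have the same size. Replacing two copies of $C$ by $C+\mathbf 1_Y-\mathbf 1_{Y'}$ and $C-\mathbf 1_Y+\mathbf 1_{Y'}$ gives a solution with a larger objective, a contradiction.
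\qed\end{proof}

\paragraph{2. Classes and repair.}
A partition of the types into \emph{classes} is \emph{admissible} if each reservation type forms a class, and any two regular types $(a,g),(a',g')$ in one class satisfy $|a-a'|<\epsilon$ and $|g-g'|<\Gamma$. Their peak times, and therefore their sizes at any threshold, then differ by at most $3\epsilon$.

The \emph{signature} $v(C)$ of a configuration is the vector consisting of a $1$ followed by its number of jobs in each class. The signature of a multiset is the sum of the signatures of its members. Let $v^*$ consist of $m$ followed by the number of jobs of the instance in each class.

\begin{lemma}\label{lem:repair}
Fix an admissible partition. Consider $m$ machines, each with a threshold, at most $U$ slots, and length at most $\kappa$. Each slot has a class and a set of jobs that fit it. These jobs belong to its class and have its size on its machine. Suppose that
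\begin{enumerate}
\item[(i)] every class has as many slots as jobs, and
\item[(ii)] the jobs can be assigned fractionally to slots that they fit, using each job at most once, so that every slot receives at least $1-1/U$.
\end{enumerate}
Then a schedule with all lengths at most $\kappa+3\epsilon$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Consider the network in which a unit of flow passes from the source through a job, a slot that it fits, and the machine of that slot to the sink. Jobs and slots have capacity $1$, and a machine with $s$ slots has capacity $(s-1)^+$. Since $s(1-1/U)\ge s-1$, condition (ii) gives a flow that saturates all machines. An integral maximum flow therefore fills all but at most one slot of each machine with jobs that fit. By (i), the remaining jobs can be put into the remaining slots of their classes. By (ii), some job fits each such slot, so its replacement exceeds the slot size by at most $3\epsilon$.
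\qed\end{proof}

\paragraph{3. Choosing the base and the classes.}
Put $Q=w^8$ and $\Delta=\lceil\sqrt w\rceil$. For an offset $o\in\{1,\dots,\Delta\}$, define
\[
B_0=1,\qquad B_i=2^{o+(i-1)\Delta}\quad(i\ge1),\qquad \beta_i=B_{i+1}/B_i\in[2,2^\Delta].
\]
A type is \emph{critical} if $B_i/Q\le n_f\le B_iQ$ for some $i\ge1$. Each type is critical for $O(\log w)$ offsets. We can therefore fix an offset with $O(F\log w/\Delta)=O(w^{3/2}\log^2w)$ critical types.

Critical types and reservation types form singleton classes. The remaining types are called \emph{grouped}. The class $(\ell,g)$ consists of the grouped types $(a,g)$ with $\lfloor a/\epsilon\rfloor=\ell$. This partition is admissible. Within a class, a smaller nominal time implies a size that is no larger at any threshold.

Let $\V(R)$ be the set of nonnegative integer vectors $v$, indexed like signatures, whose entries are at most $UR$ and which satisfy $\sum_{\ell,g}\ell\,v_{(\ell,g)}\le2wR$. A job in class $(\ell,g)$ has size at least $\ell\epsilon$. Hence the signature of any multiset of at most $R$ configurations lies in $\V(R)$.

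\begin{lemma}\label{lem:count}
For $1\le R\le w^3$ we have $|\V(R)|\le e^{R/4+15w^2}$.
\end{lemma}
\begin{proof}
Put $s=1/(8w)$. The number of choices for the entries $v_{(\ell,g)}$ with $\ell\ge1$ is at most
\[
\sum_v e^{s(2wR-\sum \ell v_{(\ell,g)})}\le e^{R/4}\prod_{\ell\ge1}(1-e^{-s\ell})^{-(w+1)} .
\]
Moreover,
\[
-\sum_{\ell\ge1}\ln(1-e^{-s\ell})=\sum_{i\ge1}\frac1{i(e^{si}-1)}\le\frac{\pi^2}{6s}.
\]
This gives at most $e^{R/4+14w^2}$ choices. The other $O(w^{3/2}\log^2w)$ entries take $w^{O(1)}$ values each, which contributes a factor of at most $e^{w^2}$.
\qed\end{proof}

Fix $R=40w^2$. Then $|\V(R)|<2^R$ and $|\V(4R)|=2^{O(w^2)}$.

\paragraph{4. Splitting a solution into digits.}
Let $h$ be the least index with $B_h>m$, and put $\eta=1/(2U)$.

\begin{lemma}\label{lem:digits}
If the instance is feasible, there are multisets $r_0,\dots,r_{h-1}$ of configurations with $|r_i|\le2R\beta_i$, such that $\sum_iB_ir_i$ has signature $v^*$ and contains at most $(1+\eta)n_f$ jobs of each type $f$.
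\end{lemma}
\begin{proof}
Let $x^0$ be the solution of Lemma~\ref{lem:sparse}. We construct $r_i$ and $x^{i+1}$ from $x^i$, using only configurations of $x^0$. The multiset $\sum_{i'<i}B_{i'}r_{i'}+B_ix^i$ will always have signature $v^*$, so its counts of the types in singleton classes never change. Step $i$ will change the count of a grouped type $f$ only if $n_f>B_{i+1}Q$, and then by at most $Uw^3B_{i+1}$. These changes sum to at most $2Uw^3n_f/Q\le\eta n_f$. Thus the bound $(1+\eta)n_f$ holds throughout.

In step $i$, divide with remainder to write $x^i=\beta_iy+z$. Then $|z|\le w^3\beta_i$. Call a grouped type \emph{rare} if $n_f<B_{i+1}/Q$. Since grouped types are not critical, all the others have $n_f>B_{i+1}Q$. Let $z'$ be the part of $z$ whose configurations contain a rare type. Counting jobs of rare types gives $B_i|z'|\le2FB_{i+1}/Q$, and so $|z'|\le\beta_i$.

Because $|\V(R)|<2^R$, repeated use of Observation~\ref{obs:ES} replaces $z-z'$ by a multiset $z''$ with the same signature, supported on fewer than $R$ of the configurations of $z-z'$. Neither multiset contains a rare type, and each contains at most $Uw^3\beta_i$ jobs. After multiplication by $B_i$, the changes in the counts are therefore as promised. Divide with remainder again, $z''=\beta_iy'+r$, and put $r_i=z'+r$ and $x^{i+1}=y+y'$. Then $|r_i|\le(R+1)\beta_i$. At the end $x^h$ is empty, since $B_h>m$.
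\qed\end{proof}

\paragraph{5. Finding the digits.}
The \emph{pool} of digit $i$ contains $\lfloor(1+\eta)n_f/B_i\rfloor$ jobs of each type $f$. For a nonnegative integer vector $u$ indexed like a signature, let $I_i(u)$ be the following instance of Problem~\ref{pb:rounded}. Its number of machines is the first entry of $u$. From each class it takes as many jobs of the pool as $u$ prescribes, choosing those with the smallest nominal times. We call $u$ \emph{valid for digit $i$} if the pool has enough jobs, and $I_i(u)$ is feasible and has at most $2R\beta_i$ machines. By Lemma~\ref{lem:sweep}, validity can be tested in time $2^{O(w^{3/2}\log w)}$.

\begin{lemma}\label{lem:valid}
If the instance is feasible, there are vectors $u_i$, valid for digit $i$, with $\sum_{i<h}B_iu_i=v^*$. Any such vectors yield a schedule with all lengths at most $\kappa+3\epsilon$.
\end{lemma}
\begin{proof}
The jobs of the multiset $r_i$ of Lemma~\ref{lem:digits} form a subset of the pool of digit $i$. Replacing them by the smallest pool jobs of each class increases no length. Hence the signature of $r_i$ is valid for digit $i$.

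For the second claim, take $B_i$ copies of a solution of $I_i(u_i)$ for every $i$. Regard each job in them as a slot, which the actual jobs of its type fit. Condition (i) of Lemma~\ref{lem:repair} holds, and a type in a singleton class has exactly $n_f$ slots. Note also that the digits below $i$ provide at most
\begin{equation}\label{eq:lowdigits}
\sum_{i'<i}2RB_{i'+1}\le4RB_i
\end{equation}
machines.

Let $f$ be a grouped type, and let $i$ be the largest index such that $i=0$ or $B_iQ<n_f$. As $f$ is not critical, $n_f<B_{i+1}/Q$, so the pools of the digits above $i$ do not contain $f$. Digit $i$ provides at most $(1+\eta)n_f$ slots of type $f$. If $i\ge1$, the lower digits provide at most $4RUB_i\le4RUn_f/Q\le\eta n_f$ by~\eqref{eq:lowdigits}. So there are at most $(1+1/U)n_f$ slots of type $f$. Spreading the $n_f$ jobs evenly over them proves condition (ii).
\qed\end{proof}

\begin{theorem}\label{thm:eptas}
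$P|\UG|C_{\max}$ has a $(1+\epsilon)$-approximation running in time $2^{O(1/\epsilon^2)}+|I|^{O(1)}$.
\end{theorem}
\begin{proof}
For vectors as in Lemma~\ref{lem:valid}, put $s_i=\sum_{i'\ge i}(B_{i'}/B_i)u_{i'}$. Then $s_0=v^*$, $s_h=0$ and $u_i=s_i-\beta_is_{i+1}$. By~\eqref{eq:lowdigits}, $v^*-B_is_i$ is the signature of at most $4RB_i$ configurations. Dividing by $B_i$ and rounding down gives $\lfloor v^*/B_i\rfloor-s_i\in\V(4R)$. So there are $2^{O(w^2)}$ candidates for each $s_i$.

Join a candidate $s_i$ to a candidate $s_{i+1}$ if $s_i-\beta_is_{i+1}$ is valid for digit $i$. In the resulting layered graph, search for a path from $s_0=v^*$ to $s_h=0$. By Lemma~\ref{lem:valid}, this solves Problem~\ref{pb:rounded} in time $2^{O(w^2)}m^{O(1)}$. Lemma~\ref{lem:reduce} completes the proof.
\qed\end{proof}

\section{A faster EPTAS for large budgets}\label{sec:large}

An admissible class may span $\Gamma$ grades, which the previous section did not use. We now put the regular type $(a,g)$ into the class $(\lfloor a/\epsilon\rfloor,\lfloor g/\Gamma\rfloor)$, and keep the reservation types as singletons. With
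\[
D=w+w^2/\Gamma,
\]
signatures have dimension $d=O(D)$. The number of types is still $F$, so we return to the sweep and store its counters approximately. Condition (i) of Lemma~\ref{lem:repair} has to hold exactly. We achieve this at the end, by slightly changing the multiplicities of a few patterns.

\paragraph{1. A sweep with rounded counters.}
We refine both labels of each type by appending its class. The notions of pattern and fit carry over, and every pattern now has a signature.

There are $O(D\log w)$ labels. Indeed, $a$ and $b$ take $O(w\log w)$ values, and $\lfloor g/\Gamma\rfloor$ takes at most $1+w/\Gamma$ values. Given $\lfloor g/\Gamma\rfloor$, the value $a$ determines the class, and the value $b$ leaves at most three choices for it. Consequently there are $2^{O(D\log^2w)}$ patterns.

A \emph{block} is a pattern with a multiplicity in $\{0,\dots,m\}$. For each threshold $k$, our sweeps now perform one step for each type with $k_f=k$, in which it is released. These are followed by $w^3$ steps that each open one block. There are $L=F+(w+1)w^3$ steps in all. If the instance is feasible, the solution of Lemma~\ref{lem:sparse} gives an exact sweep of this form, with one nonempty block for each of its configurations. We call it the \emph{reference sweep}.

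Put $\delta=1/(2UL)$. A \emph{relaxed sweep} follows the same rules, with the following conventions. Stocks must stay nonnegative, and a negative backlog is reset to zero. After each step, stocks are rounded up and backlogs are rounded down, to integers with at most $\lceil\log(1/\delta)\rceil+1$ significant binary digits. This changes each counter by a factor of at most $1+\delta$. All counters are at most $2UmL$, so each takes $O(\delta^{-1}\log(mw))$ values.

\begin{lemma}\label{lem:relaxed}
Suppose that a relaxed sweep ends with all backlogs zero. Then the jobs can be assigned fractionally to slots that they fit, using each job at most once, so that every opened slot receives $\theta=(1+\delta)^{-L}$.
\end{lemma}
\begin{proof}
Fix a low label with stock $u$. Let $u^*$ be the number of jobs sent to this stock so far, minus $\theta$ times the number of its slots opened so far. We claim that $u^*\ge(1+\delta)^{-s}u$ after $s$ steps. Adding $y$ to both $u^*$ and $u$ preserves the inequality. So does subtracting $\theta y$ from $u^*$ and $y$ from $u$, because $\theta\le(1+\delta)^{-s}$. Rounding costs one more factor $1+\delta$. Thus $u^*\ge0$ at all times, and every low slot can receive $\theta$ from jobs released before it.

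Fix a high label with backlog $u$. Let each of its slots demand $\theta$, and let each job sent to this backlog serve outstanding demand as far as possible. Let $u^*$ be the outstanding demand. We claim that $u^*\le\theta(1+\delta)^su$ after $s$ steps. Opening $y$ slots adds $\theta y$ to $u^*$ and $y$ to $u$. Sending $y$ jobs replaces these values by $(u^*-y)^+$ and $(u-y)^+$. Both operations preserve the inequality, the second because $\theta(1+\delta)^s\le1$. Rounding again costs one factor $1+\delta$. At the end $u=0$, so all demand has been served.
\qed\end{proof}

\paragraph{2. Guessing a basis.}
Given linearly independent vectors $v_1,\dots,v_d\in\Z^d$ and positive numbers $\mu_1,\dots,\mu_d$, let $V$ be the matrix with columns $v_i$, and define
\[
\|z\|=\max_i|(V^{-1}z)_i|/\mu_i .
\]
We choose a basis of maximum determinant, as in the barycentric spanners of Awerbuch and Kleinberg~\cite{AK08}. Such a basis is also used together with lattice residues in~\cite{CHLMZ26}.

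\begin{lemma}\label{lem:basis}
Suppose that the instance is feasible. There are linearly independent nonnegative integer vectors $v_i$, each with $O(\log w)$ nonzero entries and $\|v_i\|_1\le U+1$, and powers of two $1\le\mu_i\le m$, with the following properties.
\begin{enumerate}
\item[(a)] If $\mu_i\ge2$, the reference sweep has a block whose pattern has signature $v_i$ and whose multiplicity is at least $\mu_i$.
\item[(b)] The total signature of each block of the reference sweep has norm at most $U+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the solution of Lemma~\ref{lem:sparse}. For each configuration with $x_C\ge2$, take the vector $\mu v(C)$ with $\mu=2^{\lfloor\log x_C\rfloor}$. Also take the $d$ unit vectors, with $\mu=1$. Among all these, choose vectors $\mu_1v_1,\dots,\mu_dv_d$ whose determinant has maximum absolute value. This value is nonzero. The bounds on the $v_i$ follow from Lemma~\ref{lem:sparse}, and (a) holds by construction.

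By Cramer's rule and maximality, every vector in our collection has norm at most $1$. Hence $\|x_Cv(C)\|\le2$ if $x_C\ge2$. If $x_C=1$, then $v(C)$ is a sum of at most $U+1$ unit vectors. This proves (b).
\qed\end{proof}

We try all choices of linearly independent $v_i$ and of $\mu_i$ within the stated bounds. By~\eqref{eq:logpow}, their number is $2^{O(d\log^2w)}(1+\log m)^d\le2^{O(D\log^2w)}m$. For each choice, Hadamard's inequality gives $|\det V|\le(U+1)^d$.

\paragraph{3. The dynamic program.}
For an initial segment of a relaxed sweep, let $z$ be the total signature of its blocks. For each $i$ with $\mu_i\ge2$, we say that \emph{flag $i$ is raised} if the segment has opened a block as in Lemma~\ref{lem:basis}(a). Two segments with the same number of steps, and with signatures $z$ and $z'$, are \emph{equivalent} if they have the same counters and flags, $z-z'\in V\Z^d$, and
\[
\Big\lfloor\frac{(V^{-1}z)_i}{\delta\mu_i}\Big\rfloor=\Big\lfloor\frac{(V^{-1}z')_i}{\delta\mu_i}\Big\rfloor\qquad\text{for all } i .
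\]
In particular, $\|z-z'\|\le\delta$.

The algorithm maintains a table of segments. In each step it extends all of them in all possible ways. It discards those with $\|z\|>Z$, where $Z=(U+1)w^3+1$, and keeps one segment from each equivalence class. The lattice $V\Z^d$ has $|\det V|$ cosets in $\Z^d$. By~\eqref{eq:logpow}, the table therefore has size at most
\[
\big(\delta^{-1}\log(mw)\big)^{O(D\log w)}\cdot2^d\cdot(U+1)^d\cdot(2Z/\delta+2)^d\le2^{O(D\log^2w)}m .
\]
Each segment has at most $2^{O(D\log^2w)}m$ extensions. After $L$ steps, the algorithm \emph{accepts} a sweep if all backlogs are zero, all flags are raised, and
\[
v^*-z\in V\Z^d,\qquad\|v^*-z\|\le L\delta .
\]

\begin{lemma}\label{lem:complete}
If the instance is feasible, the algorithm accepts a sweep for the basis of Lemma~\ref{lem:basis}.
\end{lemma}
\begin{proof}
Let $z^s$ be the signature of the first $s$ steps of the reference sweep. By Lemma~\ref{lem:basis}(b), $\|z^s\|\le Z-1$. We show by induction that after $s$ steps the table contains a segment with the following properties. Its stocks are at least those of the reference sweep, its backlogs are at most those of the reference sweep, and its flags are the same. Its signature satisfies $z-z^s\in V\Z^d$ and $\|z-z^s\|\le s\delta$.

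Extend such a segment by the next step of the reference sweep. The stocks stay nonnegative. The comparisons between the counters are preserved, also by the rounding, and the flags still agree. The difference between the signatures is unchanged, so the extension has norm at most $Z-1+L\delta\le Z$ and is not discarded. The equivalent segment that is kept adds at most $\delta$ to the norm of the difference. This proves the claim.

The reference sweep ends with zero backlogs, all flags raised, and $z^L=v^*$. So the segment obtained for $s=L$ is accepted.
\qed\end{proof}

\begin{lemma}\label{lem:sound}
For any basis, an accepted sweep yields a schedule with all lengths at most $\kappa+3\epsilon$.
\end{lemma}
\begin{proof}
The vector $\zeta=V^{-1}(v^*-z)$ is integral and satisfies $|\zeta_i|\le L\delta\mu_i$. Since $L\delta<1$, we have $\zeta_i=0$ whenever $\mu_i=1$. For every other $i$, choose a block that raised flag $i$ and add $\zeta_i$ to its multiplicity. These blocks are distinct, because the $v_i$ are distinct. Each changed multiplicity stays positive and grows by a factor of at most $1+L\delta$. The total signature is now $v^*$. Thus there are exactly $m$ machines, and condition (i) of Lemma~\ref{lem:repair} holds.

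Take the fractional assignment of Lemma~\ref{lem:relaxed} for the accepted sweep. For each block and each slot of its pattern, spread the jobs assigned to the old copies of the slot evenly over the new copies. Every slot receives at least
\[
\frac{(1+\delta)^{-L}}{1+L\delta}\ge1-2L\delta=1-\frac1U .
\]
So condition (ii) holds as well, and Lemma~\ref{lem:repair} gives the schedule.
\qed\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} solve Problem~\ref{pb:rounded} in time $2^{O(D\log^2w)}m^{O(1)}$. Together with Lemma~\ref{lem:reduce}, this proves the last bound.

\begin{theorem}\label{thm:large}
$P|\UG|C_{\max}$ has a $(1+\epsilon)$-approximation running in time
\[
2^{O\left(\left(\frac1\epsilon+\frac1{\Gamma\epsilon^2}\right)\log^2\frac1\epsilon\right)}+|I|^{O(1)} .
\]
In particular, for $\Gamma\ge1/\epsilon$ the running time is $2^{O(\epsilon^{-1}\log^2(1/\epsilon))}+|I|^{O(1)}$.
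\end{theorem}

\end{document}
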